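\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RC}{\mathrm{RC}}
\newcommand{\SSR}{\mathrm{SSR}}
\newcommand{\WRP}{\mathrm{WRP}}
\newcommand{\Refl}{\mathrm{Refl}_2}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\title{Rado's Conjecture, weak squares and simultaneous reflection}
\author{Claude}
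\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the effect of Rado's Conjecture ($\RC$) on square sequences of width $\omega_1$ and on simultaneous stationary reflection. First, we show that Semistationary Reflection, and hence $\RC$, refutes $\square(\lambda,\omega_1)$ for every regular $\lambda\geq\omega_3$, whatever the size of the continuum. This answers a question of Zhang and completes the list of principles $\square(\lambda,\kappa)$ compatible with $\RC$. Next, starting from a supercompact cardinal, we build a model of $\RC$ in which every regular $\lambda\geq\omega_2$ carries two stationary subsets of $\lambda\cap\cof(\omega)$ with no common reflection point. Finally, we show that the Weak Reflection Principle and the strong Baire version of $\RC$ each allow only finitely many such $\lambda$. In particular, $\RC$ does not imply its strong Baire version.
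\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{definition}
Trees in this paper have height at most $\omega_1$, and a \emph{subtree} is any subset with the inherited order. A tree is \emph{special} if it is a countable union of antichains. It is \emph{Baire} if every node has two incomparable extensions and forcing with it adds no new $\omega$-sequence of ordinals.
\end{definition}

\begin{definition}
Rado's Conjecture, $\RC$, says that each nonspecial tree has a nonspecial subtree of size $\aleph_1$. Its restriction to Baire trees is $\RC^B$. The strong Baire version, $s\RC^B$, says that each Baire tree has a Baire subtree of size $\aleph_1$.
\end{definition}

Todor\v{c}evi\'c \cite{T83} proved $\RC$ consistent relative to a supercompact cardinal. Zhang \cite{Z} proved that $s\RC^B$ does not imply $\RC$. These principles are usually compared with the following two.

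\begin{definition}
For countable sets of ordinals, write $x\sqsubseteq y$ if $x\subseteq y$ and $x\cap\omega_1=y\cap\omega_1$. \emph{Semistationary Reflection}, $\SSR$, says that for each regular $\lambda\geq\omega_2$ and each stationary $\cS\subseteq[\lambda]^\omega$ there is $W\in[\lambda]^{\aleph_1}$ with $\omega_1\subseteq W$ such that
\[
\{y\in[W]^\omega: \exists x\in\cS\ \ x\sqsubseteq y\}
\]
is stationary in $[W]^\omega$. The \emph{Weak Reflection Principle}, $\WRP$, asks that $\cS\cap[W]^\omega$ itself be stationary.
\end{definition}

Clearly $\WRP$ implies $\SSR$. So does $\RC^B$, by Doebler \cite{D}; see also \cite[Section 5]{Z}.

Our first topic is square sequences. Write $\lim(C)$ for the set of $\alpha>0$ with $\sup(C\cap\alpha)=\alpha$.

\begin{definition}
A \emph{$\square(\lambda,\kappa)$-sequence} assigns to each limit $\alpha<\lambda$ a nonempty set $\cC_\alpha$ of at most $\kappa$ clubs in $\alpha$, in such a way that:
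\begin{enumerate}
\item if $C\in\cC_\beta$ and $\alpha\in\lim(C)$, then $C\cap\alpha\in\cC_\alpha$;
\item there is no \emph{thread}, that is, no club $D\subseteq\lambda$ with $D\cap\alpha\in\cC_\alpha$ for all $\alpha\in\lim(D)\cap\lambda$.
\end{enumerate}
\end{definition}

For regular $\lambda\geq\omega_2$ the following was known. $\RC$ refutes $\square(\lambda,1)$ \cite{T93}, and so does $\SSR$ \cite{SV}. Torres-P\'erez and Wu \cite{TW} extended this to $\square(\lambda,\omega)$. Their results also rule out $\square(\lambda,\omega_1)$ under $\RC+\neg\mathrm{CH}$ (see \cite[Section 5]{Z}). On the other side, $\mathrm{CH}$ implies $\square(\omega_2,\omega_1)$, and Zhang \cite{Z} showed that $\RC$ is consistent with $\square(\lambda,\omega_2)$ for any given regular $\lambda\geq\omega_3$. He asked about the remaining case: is $\RC+\mathrm{CH}+\square(\lambda,\omega_1)$ consistent for regular $\lambda>\omega_2$? It is not.

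\begin{theorem}\label{square}
$\SSR$ implies that $\square(\lambda,\omega_1)$ fails for every regular $\lambda\geq\omega_3$.
\end{theorem}

\begin{cor}
Assume $\RC$ and let $\lambda\geq\omega_2$ be regular. Then $\square(\lambda,\omega_1)$ holds if and only if $\lambda=\omega_2$ and $\mathrm{CH}$ holds.
\end{cor}

The conclusion of Theorem \ref{square} had been derived from a diagonal form of simultaneous reflection by Fuchs \cite{F}, and from the generic strong compactness of $\omega_2$ via proper forcing by Zhang \cite{Z}. See \cite{HL} for the general connection between squares and simultaneous reflection. Our second theorem shows that simultaneous reflection is not available under $\RC$.

\begin{definition}
For regular $\lambda\geq\omega_2$, $\Refl(\lambda)$ says that for any two stationary $S_0,S_1\subseteq\lambda\cap\cof(\omega)$ there is $\gamma<\lambda$ of uncountable cofinality in which both $S_0\cap\gamma$ and $S_1\cap\gamma$ are stationary.
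\end{definition}

Under $\RC$, each single stationary subset of $\lambda\cap\cof(\omega)$ reflects \cite{T83}. Zhang \cite{Z} showed that the weaker principle $\RC^B$ does not imply $\Refl(\omega_2)$. Hayut \cite{H} records as open whether $\RC$ itself implies any instance of simultaneous reflection. We show that all the principles $\Refl(\lambda)$ can fail together under $\RC$.

\begin{theorem}\label{global}
If a supercompact cardinal is consistent, then so is
\[
\RC+\mathrm{GCH}+\text{``$\Refl(\lambda)$ fails for every regular $\lambda\geq\omega_2$''}.
\]
\end{theorem}

Passing from one cardinal to infinitely many meets a real obstacle, as the next theorem shows.

\begin{theorem}\label{finite}
Each of $\WRP$ and $s\RC^B$ implies that $\Refl(\lambda)$ holds for all but finitely many regular $\lambda\geq\omega_2$.
\end{theorem}

\begin{cor}\label{independent}
If a supercompact cardinal is consistent, then $\RC+\mathrm{GCH}$ does not imply $s\RC^B$.
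\end{cor}

Together with \cite{Z}, this shows that neither of $\RC$ and $s\RC^B$ implies the other. The same model fails $\WRP$; models of $\RC+\neg\WRP$ go back to Sakai \cite{S} (see \cite[Section 2]{Z}).

The sections are as follows.
\begin{itemize}
\item Section \ref{sec:square} contains the proof of Theorem \ref{square}.
\item Section \ref{sec:free} derives from fragments of $\RC$ a way of enlarging countable models that keeps a witness to the nonspecialness of a tree.
\item Section \ref{sec:global} uses this to prove Theorem \ref{global}.
\item Section \ref{sec:finite} contains the proof of Theorem \ref{finite}.
\end{itemize}

We close the introduction with four known tools. Throughout, $\chi$ is a sufficiently large regular cardinal.

\begin{theorem}[Todor\v{c}evi\'c \cite{T81}]\label{press}
Suppose $f$ maps each nonminimal node of a tree $T$ to one of its predecessors. If every fiber of $f$ is special, then $T$ is special.
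\end{theorem}

\begin{theorem}[Kurepa; see {\cite[Proposition 7.9]{K}}]\label{kurepa}
Let $\lambda\geq\omega_3$ be regular. A tree of height $\lambda$ whose levels have size at most $\aleph_1$ has a cofinal branch.
\end{theorem}

This is the only setting in which we meet trees of height above $\omega_1$.

\begin{theorem}[Foreman--Magidor \cite{FM}]\label{FM}
Let $A$ be a set of regular uncountable cardinals, and let $E_\lambda\subseteq\lambda\cap\cof(\omega)$ be stationary for $\lambda\in A$. Every $a\in H(\chi)$ belongs to a countable $N\prec H(\chi)$ such that $\sup(N\cap\lambda)\in E_\lambda$ for all $\lambda\in A\cap N$.
\end{theorem}

The last tool is a standard game argument (compare \cite{RS,FM,SV}). We write $\cl_F$ for closure under a function $F$.

\begin{lemma}\label{namba}
Let $F:[\lambda]^{<\omega}\to\lambda$. For $k<\omega$, let $\lambda_k\in[\omega_2,\lambda]$ be regular and let $Y_k\subseteq\lambda_k$ be stationary. There are a limit ordinal $\varepsilon<\omega_1$ and a nonempty tree $\cN$ of finite sequences such that, for each $s\in\cN$ of length $k$,
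\begin{enumerate}
\item $\cl_F(\varepsilon\cup\mathrm{ran}(s))\cap\omega_1=\varepsilon$;
\item $\{\alpha:s^\frown\alpha\in\cN\}$ is a stationary subset of $Y_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For limit $\varepsilon<\omega_1$, consider the game in which, at round $k$, I plays a club in $\lambda_k$ and II picks $\alpha_k\in Y_k$ from it. II wins if $\cl_F(\varepsilon\cup\{\alpha_k:k<\omega\})\cap\omega_1=\varepsilon$.

Suppose I had a winning strategy for every $\varepsilon$. The intersection of $\aleph_1$ clubs in $\lambda_k$ is a club, so a single sequence $\langle\alpha_k:k<\omega\rangle$ is a legal response to all these strategies. But this sequence wins for club many $\varepsilon$, a contradiction.

Fix $\varepsilon$ for which I has no winning strategy. Let $\cN$ consist of the finite sequences of moves of II such that I has no winning strategy from any of their initial segments. Both clauses follow.
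\end{proof}

\section{$\SSR$ refutes $\square(\lambda,\omega_1)$ for $\lambda\geq\omega_3$}\label{sec:square}

Fix a regular $\lambda\geq\omega_3$ and a $\square(\lambda,\omega_1)$-sequence. Enumerate each $\cC_\alpha$ as $\{C_{\alpha,i}:i<\omega_1\}$, allowing repetitions. For $\alpha<\lambda$ of cofinality $\omega_1$, fix an increasing, continuous, cofinal map $e_\alpha:\omega_1\to\alpha$.

Call a countable $N\prec H(\chi)$ \emph{suitable} if it contains the sequence of these enumerations and the sequence of these maps. If $N$ is suitable, $\varepsilon=N\cap\omega_1$, and $\alpha\in N\cap\lambda$ has cofinality $\omega_1$, then
\begin{equation}\label{suitable}
N\cap\cC_\alpha=\{C_{\alpha,i}:i<\varepsilon\}\qquad\text{and}\qquad N\cap\alpha\subseteq e_\alpha(\varepsilon).
\end{equation}

\begin{definition}
Let $x\in[\lambda]^\omega$ have no maximum, with $\delta=\sup x>\omega_1$. A pair $(N,C)$ \emph{captures} $x$ if
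\begin{enumerate}
\item $N$ is suitable, $x\subseteq N$ and $N\cap\omega_1=x\cap\omega_1$;
\item $C\in\cC_\delta$;
\item $C\cap\alpha\in N$ and $\min(C\setminus\alpha)\in N$ for every $\alpha\in N\cap\delta$.
\end{enumerate}
Let $\cS$ be the set of such $x$ that no pair captures.
\end{definition}

Theorem \ref{square} follows from Lemmas \ref{nonstat} and \ref{stat}. The choice of a reflecting set with least supremum, and the use of gaps below ordinals of cofinality $\omega_1$, come from Sakai and Veli\v{c}kovi\'c \cite{SV}.

\begin{lemma}\label{nonstat}
$\SSR$ implies that $\cS$ is nonstationary.
\end{lemma}

\begin{proof}
Otherwise choose $W$ as in $\SSR$ with $\gamma=\sup\{\xi+1:\xi\in W\}$ least possible. Suppose that for stationarily many $y\in[W]^\omega$ there are $x\in\cS$ and $\xi\in y$ with $x\sqsubseteq y$ and $x\subseteq\xi$. Pressing down, we may fix $\xi$. Then $W\cap\xi$ also witnesses $\SSR$ for $\cS$, contrary to the minimality of $\gamma$.

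Hence there are a suitable $N$ with $W\in N$ and an $x\in\cS$ such that $x\sqsubseteq N\cap W$ and $x$ is cofinal in $N\cap W$. It follows that $\gamma$ is a limit ordinal and that $\delta=\sup x$ equals $\sup(N\cap\gamma)$. Take $D\in\cC_\gamma\cap N$. Then $\delta\in\lim(D)$, so $D\cap\delta\in\cC_\delta$. The pair $(N,D\cap\delta)$ captures $x$, a contradiction.
\end{proof}

\begin{lemma}\label{escape}
Let $X\subseteq\lambda$ be an unbounded set of limit ordinals. There is $b<\lambda$ such that $X\cap b\not\subseteq\lim(C)$ for every $C\in\bigcup_\alpha\cC_\alpha$.
\end{lemma}

\begin{proof}
Suppose not. For $\alpha\in X$, let $L_\alpha=\{C\in\cC_\alpha:X\cap\alpha\subseteq\lim(C)\}$. By coherence, these sets are nonempty and form the levels of a tree of height $\lambda$ under end-extension. By Theorem \ref{kurepa} this tree has a cofinal branch. The union of that branch is a thread.
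\end{proof}

To build a member of $\cS$ we must defeat $\aleph_1$ clubs in $\omega$ steps. We arrange that any capturing model omits the points at which members of $\cC_\delta$ split from one another, apart from a bounded set of them. This leaves countably many cases, and each case takes two steps.

\begin{lemma}\label{stat}
$\cS$ is stationary.
\end{lemma}

\begin{proof}
Fix $F:[\lambda]^{<\omega}\to\lambda$. We find a member of $\cS$ closed under $F$. Take $\varepsilon$ and $\cN$ from Lemma \ref{namba}, with $\lambda_k=\lambda$ and $Y_k=\lambda\cap\cof(\omega_1)$. By Fodor's lemma, for each $s\in\cN$ there are $\rho(s)<\lambda$ and a stationary set $X_s$ such that
\[
s^\frown\alpha\in\cN\quad\text{and}\quad e_\alpha(\varepsilon)=\rho(s)\qquad\text{for all }\alpha\in X_s.
\]
For $\xi<\lambda$, let $b(s,\xi)$ be given by Lemma \ref{escape} for $X_s\setminus\xi$. In particular, $X_s\cap[\xi,b(s,\xi))$ is nonempty.

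Choose ordinals $\gamma_0<\gamma_1<\cdots$ below $\lambda$, each of cofinality $\omega_2$ and closed under $F$, $\rho$ and $b$. Let $\delta=\sup_n\gamma_n$ and
\[
\Delta=\{\min(C\mathbin{\triangle}C'):C,C'\in\cC_\delta,\ C\neq C'\}.
\]
Enumerate $\varepsilon$ as $\{i_n:n<\omega\}$.

We choose a branch $\langle\alpha_k:k<\omega\rangle$ of $\cN$ with $\alpha_{2n},\alpha_{2n+1}<\gamma_n$. Let $k\in\{2n,2n+1\}$, and suppose $s=\langle\alpha_j:j<k\rangle$ has been chosen. Put $\rho_k=\rho(s)$ and
\[
Z_k=\Delta\cup\{\min(C\setminus\rho_j):j\leq k,\ C\in\cC_\delta\}.
\]
Since $|Z_k|\leq\aleph_1$, there is $\xi<\gamma_n$ above $Z_k\cap\gamma_n$, above all earlier $\alpha_j$, and above all $\gamma_m$ with $m<n$. We take $\alpha_k\in X_s\cap[\xi,b(s,\xi))$. Thus
\begin{equation}\label{block}
\alpha_k,\rho_{k+1}<\gamma_n\qquad\text{and}\qquad[\alpha_k,\gamma_n)\cap Z_k=\emptyset.
\end{equation}
For even $k$ the choice is otherwise arbitrary. For $k=2n+1$, ask whether some $C'\in\cC_\delta$ satisfies
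\begin{equation}\label{candidate}
C'\cap\alpha_0=C_{\alpha_0,i_n}\qquad\text{and}\qquad C'\cap\alpha_{2n}\in\{C_{\alpha_{2n},i}:i<\varepsilon\}.
\end{equation}
If so, fix one such club $C^n$ and choose $\alpha_{2n+1}\notin\lim(C^n)$. This is possible by the definition of $b(s,\xi)$.

Let $x=\cl_F(\varepsilon\cup\{\alpha_k:k<\omega\})$. Then $x\cap\omega_1=\varepsilon$ and $x$ is a cofinal subset of $\delta$. Suppose toward a contradiction that $(N,C)$ captures $x$.

\begin{claim}\label{omit}
$N\cap Z_k\cap[\rho_k,\delta)=\emptyset$ for every $k$.
\end{claim}

\begin{proof}
By \eqref{suitable}, $N$ misses each interval $[\rho_j,\alpha_j)$. So a member of $N\cap[\rho_k,\delta)$ lies in $[\alpha_j,\rho_{j+1})$ for some $j\geq k$. By \eqref{block}, this interval misses $Z_j\supseteq Z_k$.
\end{proof}

\begin{claim}\label{limit}
$\alpha_k\in\lim(C)$ for every $k$.
\end{claim}

\begin{proof}
Otherwise $\sup(C\cap\alpha_k)\in N\cap\alpha_k\subseteq\rho_k$. Then $\min(C\setminus\rho_k)=\min(C\setminus\alpha_k)$. This ordinal lies in $N\cap Z_k\cap[\rho_k,\delta)$, contrary to Claim \ref{omit}.
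\end{proof}

Hence $C\cap\alpha_k\in N\cap\cC_{\alpha_k}$ for every $k$. By \eqref{suitable}, there is $n$ such that $C$ satisfies \eqref{candidate}. So $C^n$ was defined, and $C^n\cap\alpha_{2n}\in N$.

If $C\cap\alpha_{2n}$ and $C^n\cap\alpha_{2n}$ were different, their least point of difference would lie in $N\cap\Delta\cap[\alpha_0,\delta)$. This is impossible by Claim \ref{omit}. So $C$ and $C^n$ agree below $\alpha_{2n}$. By \eqref{block}, $\Delta$ misses $[\alpha_{2n},\gamma_n)$, so they agree below $\gamma_n$. Therefore $\alpha_{2n+1}\notin\lim(C)$, contrary to Claim \ref{limit}.
\end{proof}

\section{Enlarging models with a free node}\label{sec:free}

The next notion is a form of the reflection points used in the partition calculus of trees (see \cite{B}). Lemmas \ref{free} and \ref{preserve} are variants of arguments of Todor\v{c}evi\'c \cite{T81,T83}.

\begin{definition}
Let $M\prec H(\chi)$ be countable and let $T\in M$ be a tree. A node $t\in T$ is \emph{free over $M$} if all its predecessors belong to $M$ and no antichain of $T$ that belongs to $M$ contains $t$.
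\end{definition}

\begin{lemma}\label{free}
\begin{enumerate}
\item If $t$ is free over $M$ and $t\in A\in M$, where $A\subseteq T$, then $A\cap M$ contains a predecessor of $t$.
\item If $T$ is nonspecial and $a\in H(\chi)$, then some node of $T$ is free over some countable $M\prec H(\chi)$ containing $T$ and $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The minimal members of $A$ form an antichain in $M$, so $t$ is not one of them.

(2) Fix Skolem functions, and let $M_t$ be the hull of $T$, $a$ and the predecessors of $t$. Suppose no $t$ is free over $M_t$. If $t$ has limit height, it lies in an antichain belonging to $M_s$ for some $s<t$; put $f(t)=s$. If $t$ has successor height, let $f(t)$ be its immediate predecessor. Each fiber of $f$ is covered by countably many antichains. By Theorem \ref{press}, $T$ is special.
\end{proof}

A poset $\QQ\in M$ is \emph{$M$-complete} if every decreasing $\omega$-sequence from $\QQ\cap M$ that meets all dense open sets in $M$ has a lower bound.

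\begin{lemma}\label{preserve}
If some node of $T$ is free over $M$ and $\QQ\in M$ is $M$-complete, then $\QQ$ forces that $T$ is nonspecial. In particular, countably closed forcing keeps nonspecial trees nonspecial.
\end{lemma}

\begin{proof}
Let $t$ be free over $M$. If the conclusion fails, there are $q_0,\dot f\in M$ such that $q_0$ forces $\dot f:T\to\omega$ to be injective on chains. Given $q_n\in M$, let $A$ be the set of $s\in T$ such that some extension of $q_n$ forces $\dot f(s)=n$. Then $A\in M$.

If $t\notin A$, then $q_n$ forces $\dot f(t)\neq n$. If $t\in A$, then by Lemma \ref{free}(1) some extension of $q_n$ in $M$ forces $\dot f(s)=n$ for some $s<t$, and so forces $\dot f(t)\neq n$. In either case, take $q_{n+1}\leq q_n$ in $M$ that forces $\dot f(t)\neq n$ and lies in the $n$th dense open set of $M$. A lower bound of the $q_n$ leaves no value for $\dot f(t)$.
\end{proof}

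\begin{definition}
For regular $\lambda\geq\omega_2$, $\mathrm{U}(\lambda)$ says that a tree is special whenever it is the union of an increasing $\lambda$-sequence of special subtrees.
\end{definition}

\begin{lemma}\label{universal}
If $\RC$ holds for trees of size at most $2^\lambda$, then $\mathrm{U}(\lambda)$ holds.
\end{lemma}

\begin{proof}
Let $U$ be the tree of sequences $\langle g_\nu:\nu\leq\beta\rangle$, $\beta<\omega_1$, of functions from $\lambda$ to $\omega$, any two of which differ at all sufficiently large arguments. Then $|U|\leq2^\lambda$. A subtree of size $\aleph_1$ is specialized by evaluating the last function of each node at one sufficiently large $\eta<\lambda$. So $U$ is special.

Now let $T=\bigcup_{\eta<\lambda}T_\eta$ be an increasing union, and let $f_\eta:T_\eta\to\omega$ be injective on chains. Put $g_t(\eta)=f_\eta(t)$ if $t\in T_\eta$, and $g_t(\eta)=0$ otherwise. The map $t\mapsto\langle g_s:s\leq t\rangle$ is strictly increasing from $T$ to $U$. Hence $T$ is special.
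\end{proof}

The following lemma is an analogue for trees of the strong Chang-type consequences of $\RC$ found in \cite{T93,D}. For $\eta<\lambda\in M$, let
\[
M(\eta)=\{F(\eta):F\in M\text{ is a function with domain }\lambda\}.
\]
This is a countable elementary submodel of $H(\chi)$ that includes $M\cup\{\eta\}$.

\begin{lemma}\label{extend}
Assume $\mathrm{U}(\lambda)$. Suppose $T,\lambda\in M$ and $t^*\in T$ is free over $M$. Then $t^*$ is free over $M(\eta)$ for unboundedly many $\eta<\lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of functions from $\lambda$ to the set of antichains of $T$. For countable $a\subseteq\mathcal F$ and $t\in T$, call $(a,t)$ \emph{bad from $\xi$} if for every $\eta\in[\xi,\lambda)$ there is $F\in a$ with $t\in F(\eta)$. Call it \emph{bad} if it is bad from some $\xi<\lambda$. Let $a^*=M\cap\mathcal F$. If the lemma fails, then $(a^*,t^*)$ is bad. Assume this.

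Let $\cT\in M$ be the tree of sequences $\langle(a_\nu,t_\nu):\nu\leq\beta\rangle$, $\beta<\omega_1$, of bad pairs in which the $t_\nu$ are strictly increasing and the $a_\nu$ are $\subseteq$-increasing and continuous. We call $a_\beta$ the \emph{last set} and $t_\beta$ the \emph{last node} of such a sequence.

\begin{claim}
$\cT$ is special.
\end{claim}

\begin{proof}
Let $\cT_\eta$ consist of the members of $\cT$ all of whose pairs are bad from $\eta$. These subtrees are closed under initial segments, increase with $\eta$, and cover $\cT$. By $\mathrm{U}(\lambda)$ it suffices to show that each is special.

Let $c\in\cT_\eta$ have limit height. Choose $F$ in the last set of $c$ such that the last node of $c$ lies in $F(\eta)$. By continuity, $F$ is in the last set of a predecessor of $c$; map $c$ to that predecessor. Map sequences of successor height to their immediate predecessors. For each $F$, the members of $\cT$ with last node in $F(\eta)$ form an antichain. So every fiber is special, and Theorem \ref{press} applies.
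\end{proof}

Fix antichains $\mathcal A_n\in M$, $n<\omega$, that cover $\cT$, and let $a^*=\{F_n:n<\omega\}$. Call $c$ \emph{low} if $c$ is empty, or if $c\in\cT\cap M$ and its last node is below $t^*$. If $c$ is low, then $c^\frown(a^*,t^*)\in\cT$. Applying Lemma \ref{free}(1) to a set of last nodes gives:
\begin{quote}
$(*)$ If $c$ is low, $B\in M$ is a subset of $\cT$, and some proper extension of $c$ in $B$ has last node $t^*$, then some proper extension of $c$ in $B$ is low.
\end{quote}

Build low sequences $c_0\subseteq c_1\subseteq\cdots$, starting with $c_0=\emptyset$. By $(*)$, let $c_{2n+1}$ be a proper extension of $c_{2n}$ whose last set contains $F_n$. If some proper extension of $c_{2n+1}$ in $\mathcal A_n$ has last node $t^*$, use $(*)$ to take $c_{2n+2}\in\mathcal A_n$. Otherwise let $c_{2n+2}=c_{2n+1}$.

The sets occurring in the $c_m$ have union $a^*$, so $c^*=(\bigcup_mc_m)^\frown(a^*,t^*)$ belongs to $\cT$. Say $c^*\in\mathcal A_n$. Then the construction placed its proper initial segment $c_{2n+2}$ in $\mathcal A_n$ too, a contradiction.
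\end{proof}

\begin{lemma}\label{prescribe}
Let $A$ be a set of regular cardinals $\lambda\geq\omega_2$ that satisfy $\mathrm{U}(\lambda)$. For $\lambda\in A$, let $E_\lambda\subseteq\lambda\cap\cof(\omega)$ be stationary. Let $T$ be nonspecial and let $a\in H(\chi)$. There is a countable $M\prec H(\chi)$ containing $T$ and $a$ such that
\begin{enumerate}
\item some node of $T$ is free over $M$;
\item $\sup(M\cap\lambda)\in E_\lambda$ for all $\lambda\in A\cap M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_0$ and $t$ be given by Lemma \ref{free}(2), and let $\chi'$ be much larger than $\chi$. By Theorem \ref{FM}, take a countable $N\prec H(\chi')$ containing $H(\chi),T,M_0,t$ such that $\sup(N\cap\lambda)\in E_\lambda$ for all $\lambda\in A\cap N$.

We build countable models $M_0\subseteq M_1\subseteq\cdots$, all elements of $N$, with $t$ free over each. At a given step we are handed some $\lambda\in A\cap M_k$ and $\xi\in N\cap\lambda$. By Lemma \ref{extend} and elementarity, there is $\eta\in N\cap(\xi,\lambda)$ such that $t$ is free over $M_{k+1}=M_k(\eta)$. By bookkeeping, we treat every pair $(\lambda,\xi)$ that becomes available.

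Let $M=\bigcup_kM_k$. Then $t$ is free over $M$ and $M\subseteq N$. Moreover, $\sup(M\cap\lambda)=\sup(N\cap\lambda)$ for all $\lambda\in A\cap M$.
\end{proof}

\section{Consistency of $\RC$ with the failure of every $\Refl(\lambda)$}\label{sec:global}

Let $\kappa$ be supercompact in $V_0$. By standard preparation and by cutting off the universe, we may assume that $V_0$ satisfies $\mathrm{GCH}$ and has no inaccessible above $\kappa$. Let $V=V_0[g]$, where $g$ is generic for $\Coll(\omega_1,<\kappa)$. In $V$, $\mathrm{GCH}$ holds, $\kappa=\omega_2$, and every uncountable limit cardinal is singular. We work in $V$. Let $R$ be the class of regular cardinals $\lambda\geq\omega_2$.

\subsection{The forcing}

At each $\lambda\in R$ we add two stationary sets by the poset that Zhang \cite{Z} used at $\omega_2$. The plan of later destroying one of the two, chosen according to the tree to be reflected, is also his. To handle all cardinals at once, we additionally keep a record of the heights of conditions below certain singular cardinals. The records will supply the master condition at coordinates outside the range of an elementary embedding.

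Call $\lambda\in R$ \emph{recording} if $\lambda=\mu^+$, where $\mu$ is singular and $\cf(\mu)\geq\omega_2$. ``Almost all $\nu\in R\cap\mu$'' means all outside a bounded subset of $\mu$.

\begin{definition}\label{poset}
A condition $p\in\PP$ is a function whose domain is $R\cap\theta$ for some ordinal $\theta$, with values $p(\lambda)=(\beta_\lambda,s^0_\lambda,s^1_\lambda,\vec h_\lambda)$ as follows.
\begin{enumerate}
\item The \emph{height} $\beta_\lambda$ is an ordinal below $\lambda$, and $s^0_\lambda,s^1_\lambda$ are disjoint subsets of $\beta_\lambda\cap\cof(\omega)$. For each $\gamma\leq\beta_\lambda$ of uncountable cofinality, at least one of $s^0_\lambda\cap\gamma$ and $s^1_\lambda\cap\gamma$ is nonstationary in $\gamma$.
\item The \emph{record} $\vec h_\lambda$ is empty unless $\lambda=\mu^+$ is recording. In that case it is a sequence $\langle h_\alpha:\alpha\leq\tau\rangle$ of members of $\prod(R\cap\mu)$, with $\tau<\lambda$, such that:
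\begin{enumerate}
\item if $\alpha\leq\alpha'\leq\tau$, then $h_\alpha(\nu)\leq h_{\alpha'}(\nu)\leq h_\tau(\nu)=\beta_\nu$ for almost all $\nu$;
\item if $\langle\alpha_n:n<\omega\rangle$ increases to $\alpha\leq\tau$, then $h_\alpha(\nu)=\sup_nh_{\alpha_n}(\nu)$ for almost all $\nu$;
\item if $\alpha\leq\tau$, then $h_\alpha(\nu)\notin s^0_\nu\cup s^1_\nu$ for almost all $\nu$.
\end{enumerate}
\end{enumerate}
We let $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and, for all $\lambda\in\dom(p)$ and $i<2$,
\[
\beta_\lambda(q)\geq\beta_\lambda(p),\qquad s^i_\lambda(q)\cap(\beta_\lambda(p)+1)=s^i_\lambda(p),\qquad\vec h_\lambda(q)\supseteq\vec h_\lambda(p).
\]
\end{definition}

Note that the height of $p$ at $\lambda$ never enters $s^0_\lambda\cup s^1_\lambda$ in an extension of $p$. We can extend heights and sets in any way that respects (1) and the order. To obtain a condition, we append the new height function to every record. A record can also be lengthened by repeating its last entry.

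For regular $\nu\geq\omega_1$, let $\PP_{\leq\nu}$ be the set of conditions with domain $R\cap(\nu+1)$. Let $\PP_{>\nu}$ be the class of restrictions of conditions to coordinates above $\nu$. If $\mu^+>\nu$ is recording, then $\mu>\nu$, so clause (2) at $\mu^+$ does not depend on the coordinates up to $\nu$. Hence $\PP$ is equivalent to $\PP_{\leq\nu}\times\PP_{>\nu}$. By $\mathrm{GCH}$, $|\PP_{\leq\nu}|\leq\nu$. When working in $\PP_{>\nu}$, we give height functions the value $0$ at coordinates up to $\nu$.

Let $\Gamma$ be a directed set of conditions in one of these posets, with $|\Gamma|<\lambda$ for every coordinate $\lambda$ involved. Define $p_\Gamma$ by taking suprema of the heights and unions of the sets. Its records are the unions of the records, followed by the new height function.

\begin{lemma}\label{union}
Suppose $\Gamma$ is a decreasing sequence or is countably directed. Suppose also that whenever a supremum $\gamma$ of heights is not attained and has uncountable cofinality, one of the two unions at that coordinate is nonstationary in $\gamma$. Then $p_\Gamma$ is a condition below every member of $\Gamma$. In particular, the posets above are countably closed.
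\end{lemma}

\begin{proof}
Clause (1) holds by hypothesis. For almost all $\nu$, an old entry of a record is at most the height of a fixed member of $\Gamma$, and the sets do not change up to that height. This gives (2a) and (2c).

It remains to check (2b) at the new last index $\tau$, when $\cf(\tau)=\omega$. This case does not arise if $\Gamma$ is countably directed. If $\Gamma$ is a decreasing sequence, it has a cofinal subsequence $\langle p_n:n<\omega\rangle$ whose last indices $\tau_n$ increase to $\tau$. Since $\cf(\mu)>\omega$, for almost all $\nu$ we have
\[
\sup_nh_{\tau_n}(\nu)=\sup_n\beta_\nu(p_n)=h_\tau(\nu).
\]
By (2a), the same holds for any other sequence increasing to $\tau$.
\end{proof}

Let $G\subseteq\PP$ be generic, and let $S^i_\lambda=\bigcup_{p\in G}s^i_\lambda(p)$.

\begin{lemma}\label{basic}
$V[G]$ is a model of $\mathrm{ZFC}+\mathrm{GCH}$ with the same cofinalities as $V$. For regular $\nu\geq\omega_1$, every $\nu$-sequence of ordinals in $V[G]$ belongs to $V[G_{\leq\nu}]$. For every $\lambda\in R$, the sets $S^0_\lambda,S^1_\lambda$ witness the failure of $\Refl(\lambda)$.
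\end{lemma}

\begin{proof}
We first check that $\PP_{>\nu}$ is $(\nu+1)$-strategically closed. At successor stages, player II raises all heights. At limit stages, she plays $p_\Gamma$, where $\Gamma$ is the play so far. At each coordinate her earlier heights form a club in the new height, and this club misses both sets. So Lemma \ref{union} applies. Since $|\PP_{\leq\nu}|\leq\nu$, the first two assertions now follow by Easton's argument (see \cite[Chapter 15]{J} and \cite[Section 5]{C}).

By clause (1), $S^0_\lambda$ and $S^1_\lambda$ have no common reflection point. To see that $S^i_\lambda$ is stationary, fix $p_0\in\PP_{\leq\lambda}$ and a $\PP_{\leq\lambda}$-name $\dot D$ for a club in $\lambda$. Choose a decreasing sequence $\Gamma=\langle p_n:n<\omega\rangle$ such that $p_{n+1}$ forces some ordinal in $(\beta_\lambda(p_n),\beta_\lambda(p_{n+1}))$ into $\dot D$. Let $\delta=\sup_n\beta_\lambda(p_n)$. Modify $p_\Gamma$ at $\lambda$ by giving it height $\delta+1$ and putting $\delta$ into $s^i_\lambda$. The result is a condition below all $p_n$, and it forces $\delta\in\dot D\cap\dot S^i_\lambda$.
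\end{proof}

\subsection{Destroying one set from each pair}

Fix $\theta\in R$ and a function $c:R\cap(\theta+1)\to2$ in $V$.

\begin{definition}
In $V[G_{\leq\theta}]$, $\QQ_c$ consists of the countable partial functions $q$ on $R\cap(\theta+1)$ such that each $q(\lambda)$ is a nonempty, countable, closed subset of $\lambda\setminus S^{c(\lambda)}_\lambda$. A stronger condition has a larger domain and end-extends each value.
\end{definition}

This poset is the same in $V[G]$. If $M\prec H(\chi)^{V[G]}$ is countable and $\QQ_c\in M$, then
\begin{equation}\label{complete}
\QQ_c\text{ is $M$-complete if }\sup(M\cap\lambda)\notin S^{c(\lambda)}_\lambda\text{ for all }\lambda\in M\cap\dom(c).
\end{equation}
Indeed, a decreasing sequence that meets the dense open sets of $M$ uses only coordinates $\lambda\in M$. We obtain a lower bound by adding $\sup(M\cap\lambda)$ to the union at each of them.

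\begin{lemma}\label{closed}
$\PP_{\leq\theta}*\dot\QQ_c$ has a countably closed dense subset of size at most $\theta$.
\end{lemma}

\begin{proof}
Consider the conditions $(p,\check q)$ with $\max q(\lambda)=\beta_\lambda(p)$ for all $\lambda\in\dom(q)$. They are dense: first decide $q$, then raise the heights above it, and then add the heights to $q$. Given a decreasing $\omega$-sequence of such conditions, take $p_\Gamma$ in the first coordinate. In the second coordinate, take unions and add the heights of $p_\Gamma$.
\end{proof}

Thus $\QQ_c$ adds no $\omega$-sequences of ordinals. For each $\lambda\in\dom(c)$, it adds a club $D_\lambda\subseteq\lambda$ of order type $\omega_1$ that is disjoint from $S^{c(\lambda)}_\lambda$.

\begin{lemma}\label{lift}
In $V[G_{\leq\theta}]$, let $T$ be a tree whose underlying set is an ordinal $\theta_0\leq\theta$. If $\QQ_c$ forces that $T$ is nonspecial, then $T$ has a nonspecial subtree of size $\aleph_1$.
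\end{lemma}

\begin{proof}
Let $j:V_0\to V_0^*$ witness that $\kappa$ is $\theta^+$-supercompact, and let $H\subseteq\QQ_c$ be generic over $V[G_{\leq\theta}]$. Put $\mathbb L=\Coll(\omega_1,[\kappa,j(\kappa)))$.

By Lemma \ref{closed} and the absorption theorem for the L\'evy collapse \cite[Section 14]{C}, $\mathbb L$ is equivalent in $V_0^*[g]$ to $(\PP_{\leq\theta}*\dot\QQ_c)\times\mathbb L$. So countably closed forcing over $V[G_{\leq\theta}][H]$ produces a $V$-generic $K\subseteq\mathbb L$ such that $G_{\leq\theta}$ and $H$ belong to $V^*=V_0^*[g][K]$. By Lemma \ref{preserve}, $T$ is nonspecial in $V[K]$.

Lift $j$ to $j:V\to V^*$. The restriction of $j$ to $H(\theta^+)^V$ belongs to $V^*$. Hence so does $\Gamma=j[G_{\leq\theta}]$, which has size $\aleph_1$ there. No $\omega$-sequences of ordinals have been added to $V$, and $\PP_{\leq\theta}$ is countably closed, so $\Gamma$ is countably directed.

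\begin{claim}
$\Gamma$ has a lower bound in $j(\PP_{\leq\theta})$.
\end{claim}

\begin{proof}
We apply Lemma \ref{union} in $V^*$. Fix a coordinate $\lambda'$ at which the supremum $\gamma$ of the heights is not attained. Let $s^0,s^1$ be the unions of the sets at $\lambda'$. We find a club in $\gamma$ that misses one of them.

Suppose first that $\lambda'=j(\lambda)$. Then $\gamma=\sup j[\lambda]$. Since $j$ is continuous at ordinals of countable cofinality, $j[D_\lambda]$ is a club in $\gamma$. It misses $s^{c(\lambda)}$.

Now suppose that $\lambda'$ is not in the range of $j$. Let $\mu\leq\theta$ be least with $j(\mu)>\lambda'$. Then $j(\xi)<\lambda'$ for all $\xi<\mu$. So $\mu$ is a limit ordinal at which $j$ is discontinuous, and $\cf^V(\mu)\geq\omega_2^V$. There is no $V$-cardinal $\rho$ with $\rho<\mu\leq\rho^+$, since otherwise $\lambda'$ would lie strictly between $j(\rho)$ and its successor in $V^*$. Hence $\mu$ is a limit cardinal of $V$. It is therefore singular, and $\mu^+\leq\theta$ is recording.

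Let $\langle h_\alpha:\alpha<\mu^+\rangle$ be the union of the records at $\mu^+$ of the members of $G_{\leq\theta}$. Put $d(\alpha)=j(h_\alpha)(\lambda')$. If a statement with parameters in $V$ holds for almost all $\nu\in R\cap\mu$, then its image under $j$ holds at $\lambda'$. Applying this to clause (2) of Definition \ref{poset}, we obtain:
\begin{itemize}
\item by (2a), $d$ is nondecreasing and has supremum $\gamma$;
\item by (2b), $d$ is continuous at ordinals of countable cofinality;
\item by (2c), no value of $d$ lies in $s^0\cup s^1$.
\end{itemize}
So $d[D_{\mu^+}]$ is a club in $\gamma$ that misses both sets.
\end{proof}

Force over $V[K]$ with $j(\PP_{\leq\theta})$ below this lower bound, obtaining $G'$. Since $V^*$ is closed under $\omega$-sequences in $V[K]$, this forcing is countably closed. So $T$ is nonspecial in $V[K][G']$.

The embedding lifts to $j:V[G_{\leq\theta}]\to V^*[G']$. In $V^*[G']$, the set $j[\theta_0]$ is a subtree of $j(T)$ of size $\aleph_1$. It is nonspecial, since it is isomorphic to $T$. The lemma follows by elementarity.
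\end{proof}

\subsection{Proof of Theorem \ref{global}}

By Lemma \ref{basic}, it remains to verify $\RC$ in $V[G]$. Suppose it fails, and let $T$ be a counterexample of the least possible size $\theta_0$. We may assume that its underlying set is $\theta_0$. Put $\theta=\theta_0^+$, so that $T\in V[G_{\leq\theta}]$. Let
\[
A=\{\lambda\in R:\lambda^+<\theta_0\}.
\]
By $\mathrm{GCH}$, the minimality of $\theta_0$ and Lemma \ref{universal}, $\mathrm{U}(\lambda)$ holds in $V[G]$ for every $\lambda\in A$. Only finitely many members of $R\cap(\theta+1)$ lie outside $A$.

Apply Lemma \ref{prescribe} in $V[G]$ with $E_\lambda=S^1_\lambda$. We obtain a countable $M$, containing $T$, $\theta$ and $\langle S^i_\lambda:\lambda\in R\cap(\theta+1),\ i<2\rangle$, such that some node of $T$ is free over $M$ and
\[
\sup(M\cap\lambda)\notin S^0_\lambda\qquad\text{for all }\lambda\in A\cap M.
\]
Put $c(\lambda)=0$ for $\lambda\in A$. For each of the finitely many other $\lambda\in R\cap(\theta+1)$, choose $c(\lambda)$ with $\sup(M\cap\lambda)\notin S^{c(\lambda)}_\lambda$. This is possible because the two sets at $\lambda$ are disjoint. As $c$ is nonzero at only finitely many places, all of them in $M$, we have $c\in V\cap M$.

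By \eqref{complete} and Lemma \ref{preserve}, $\QQ_c$ forces over $V[G]$ that $T$ is nonspecial. It therefore forces the same over $V[G_{\leq\theta}]$. By Lemma \ref{lift}, $T$ has a subtree of size $\aleph_1$ that is nonspecial in $V[G_{\leq\theta}]$. By Lemma \ref{basic}, this subtree is still nonspecial in $V[G]$. This contradicts the choice of $T$. \qed

\section{Separating $\RC$ from $s\RC^B$}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose $\Refl(\lambda_n)$ fails for regular cardinals $\omega_2\leq\lambda_0<\lambda_1<\cdots$, with witnesses $S^0_n,S^1_n$. By shrinking, we may assume that each pair is disjoint. Let $\lambda=(\sup_n\lambda_n)^+$, and fix distinct reals $r_\varepsilon\in2^\omega$ for $\varepsilon<\omega_1$. Let $\cS$ be the set of $x\in[\lambda]^\omega$ such that $\varepsilon=x\cap\omega_1$ is an ordinal and
\[
\sup(x\cap\lambda_n)\in S^{r_\varepsilon(n)}_n\qquad\text{for all }n<\omega.
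\]

\begin{claim}
$\cS$ is stationary.
\end{claim}

\begin{proof}
Fix $F:[\lambda]^{<\omega}\to\lambda$. Take $\varepsilon$ and $\cN$ from Lemma \ref{namba} for a sequence of cardinals that lists each $\lambda_n$ infinitely often. By Theorem \ref{FM}, there is a countable $N\prec H(\chi)$ containing $F,\varepsilon,\cN$ and all the $\lambda_n$, with $\sup(N\cap\lambda_n)\in S^{r_\varepsilon(n)}_n$ for all $n$. Choose a branch $\langle\alpha_k:k<\omega\rangle$ of $\cN$ whose entries lie in $N$ and include a cofinal subset of each $N\cap\lambda_n$. Then $x=\cl_F(\varepsilon\cup\{\alpha_k:k<\omega\})$ is a subset of $N$ with $x\cap\omega_1=\varepsilon$. Hence $x\in\cS$.
\end{proof}

Under either hypothesis, some $\omega_1$-preserving extension of $V$ contains a continuous increasing chain $\langle x_\nu:\nu<\omega_1\rangle$ of countable subsets of $\lambda$ such that:
\begin{itemize}
\item $x_\nu\in\cS$ for stationarily many $\nu$;
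\item $\bigcup_\nu x_\nu$ includes $\omega_1$, and its intersection with each $\lambda_n$ is bounded in $\lambda_n$.
\end{itemize}
Under $\WRP$, take in $V$ itself a filtration of a set to which $\cS$ reflects. Under $s\RC^B$, consider the tree of countable continuous increasing chains in $\cS$ that have a last member and along which $x\cap\omega_1$ strictly increases. This tree is Baire because $\cS$ is stationary \cite{T81}. Force with a Baire subtree of size $\aleph_1$. The generic branch is new, hence uncountable, and its union is the required chain.

Work in this extension and fix $n$. The ordinals $\sup(x_\nu\cap\lambda_n)$ form a nondecreasing continuous sequence with supremum $\gamma_n<\lambda_n$. If the sequence is eventually constant, then a tail of it misses one of $S^0_n,S^1_n$. Otherwise $\gamma_n$ has uncountable cofinality, also in $V$, so some club in $\gamma_n$ misses one of these sets. In both cases there are $i_n<2$ and a club $E_n\subseteq\omega_1$ such that $\sup(x_\nu\cap\lambda_n)\notin S^{i_n}_n$ for all $\nu\in E_n$.

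For every $\nu\in\bigcap_nE_n$ with $x_\nu\in\cS$, the real $r_{x_\nu\cap\omega_1}$ equals $\langle1-i_n:n<\omega\rangle$. But $x_\nu\cap\omega_1$ takes uncountably many values on these $\nu$, and the reals $r_\varepsilon$ are distinct. This is a contradiction.
\end{proof}

Corollary \ref{independent} follows from Theorems \ref{global} and \ref{finite}.

Theorem \ref{global} gives one pair of sets without a common reflection point at each cardinal. It does not give such a pair inside every stationary set, so the following local form of the problem recorded in \cite{H} is not settled here.

\begin{question}
Does $\RC$ imply that there are a regular $\lambda\geq\omega_2$ and a stationary $S\subseteq\lambda\cap\cof(\omega)$ such that any two stationary subsets of $S$ reflect simultaneously?
\end{question}

\end{document}
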